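\documentclass[twocolumn,prl]{revtex4}

\begin{document}

\title{Gauge Mediation without Small Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A chiral $SU(4)\times U(1)$ theory with one dynamical scale and all
  gauge-invariant Planck-suppressed operators yields minimal gauge
  mediation whenever four coefficients are nonzero and that scale is low
  enough.  Only the $\mu$ term and the cosmological constant are adjusted.
\end{abstract}
\maketitle

A superpotential can be generic in two senses.  It may contain every term
that gauge invariance permits, and it may in addition have no coefficient
that is small in Planck units.  Under the first condition, a stable
supersymmetry breaking vacuum calls for a $U(1)_R$ symmetry~\cite{NS}.
Murayama and Nomura avoided this requirement by accepting a metastable
vacuum~\cite{MN}.  They coupled the theory of Intriligator, Seiberg, and
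Shih~\cite{ISS} to messengers, kept all allowed terms, and obtained gauge
mediation~\cite{GM,DNNS} with neither $U(1)_R$ nor elementary singlets.
Their model is not generic in the second sense.  Its quark and messenger
masses are gauge invariant but tiny, $10^8$ and $10^7$~GeV in their example,
and together with the dynamical scale they must obey five inequalities.
The same authors later identified a general obstacle~\cite{MN2}.  If one
composite operator both drives the breaking and couples to the messengers,
and the cutoff is the Planck scale, its first coefficient must be below
about $10^{-6}$ times its second.

Other constructions move the restrictions elsewhere.  Aharony and Seiberg
generated the two masses with a second gauge group~\cite{AS}.  The bare
masses are still gauge invariant and have to be left out, and the two
dynamical scales must lie in a window.  Chiral messengers have no bare
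mass, but the models of Refs.~\cite{PT,AMM} suffer from negative sfermion
squared masses, that of Ref.~\cite{HM} relies on a balance of running
couplings, and that of Ref.~\cite{CR} needs a Yukawa coupling near $10^{-8}$.
Closest to our aim is the work of Cheng, Dobrescu, and
Matchev~\cite{CDM,CDM2}, in which a $U(1)$ forbids every mass term,
including $\mu$.  The model of Ref.~\cite{CDM} requires a hierarchy of
Yukawa couplings below $10^{-3}$.  Models with an anomalous $U(1)$ allow
generic couplings of order unity, but those of Ref.~\cite{Maekawa} give
suppressed gaugino masses in the global limit.

In this letter, we construct breaking and messenger sectors that are
generic in both senses.  They have no singlet, no mass parameter, and no
imposed global or discrete symmetry.  Their couplings need not satisfy any
inequality among themselves, because each consistency condition holds by a
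positive power of a single ratio, which is small by dimensional
transmutation.  The gaugino masses arise at leading order, and the
gravitino mass is predicted in terms of them up to the cube root of one
coupling.  We know of no earlier model with these properties.

The ingredients have precedents.  The $SU(4)$ dynamics is that of the 4--1
model~\cite{DNNS,PT41}.  Our low-energy theory is Kitano's gravitational
gauge mediation~\cite{Kitano,IK}, in which a Polonyi scale, a cutoff, and a
small Yukawa coupling must be chosen in a suitable region.  Charged Polonyi
fields and the effects of massive vector exchange have been studied with
other means of breaking the $U(1)$~\cite{ADM,Dudas,Choi,HMR}.  What is new
is an anomaly-free theory in which gauge invariance and one scale determine
all three parameters and place them in that region.

The gauge group is $SU(4)\times U(1)$ times that of the standard model,
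whose representations we label by $SU(5)$.  The new chiral superfields are
\begin{equation}
\begin{array}{c|cccc|cccc}
   & A & Q & \bar Q & S & f & \bar f & T & \bar T \\ \hline
  SU(4) & {\bf 6} & {\bf 4} & {\bf 4}^* & {\bf 1}
        & {\bf 1} & {\bf 1} & {\bf 1} & {\bf 1} \\
  SU(5) & {\bf 1} & {\bf 1} & {\bf 1} & {\bf 1}
        & {\bf 5} & {\bf 5}^* & {\bf 10} & {\bf 10}^* \\
  U(1)  & 1 & 1 & -3 & -8 & 5 & 1 & -1 & -1
\end{array}
\label{eq:fields}
\end{equation}
We call the last four messengers.  The $SU(4)^2U(1)$, $SU(5)^2U(1)$,
gravitational, and $U(1)^3$ anomalies are, in this order,
\begin{eqnarray}
  2+1-3 &=& 0, \nonumber\\
  5+1-3-3 &=& 0, \nonumber\\
  6+4-12-8+25+5-10-10 &=& 0, \nonumber\\
  6+4-108-512+625+5-10-10 &=& 0.
\label{eq:anomalies}
\end{eqnarray}
The remaining anomalies vanish because the non-Abelian content is real and
hypercharge is traceless on each multiplet.  The $U(1)$ is not an $R$
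symmetry, so supergravity admits no constant Fayet--Iliopoulos term for it.
The fields of the supersymmetric standard model (SSM) are neutral under
$SU(4)\times U(1)$.  We take its $\mu$ term, flavor structure, and
$R$-parity as given, with all new fields even.  From now on
$M_{\rm Pl}=2.4\times10^{18}$~GeV is set to one.

The holomorphic $SU(4)$ invariants of $A$, $Q$, and $\bar Q$ are generated
by $X={\rm Pf}A$ and $Y=\bar QQ$, of charges $+2$ and $-2$.  A monomial
$X^aY^bS^c$ has charge $2(a-b-4c)$.  It is neutral only if it is a product
of powers of $XY$ and $SX^4$.  It has charge $+2$ only if it is $X$ times
such a product, and charge $-6$ only if it is $SX$ or $Y^3$ times one.  Up
to terms with SSM fields or at least four messengers, the general
superpotential is therefore
\begin{eqnarray}
  W_{\rm tree} &=& W_0+\kappa XY+\lambda SX^4 \nonumber\\
  && {}+(y\,SX+y'Y^3)\,\bar ff+\eta X\,\bar TT,
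\label{eq:W_tree}
\end{eqnarray}
where $\kappa$, $\lambda$, $y$, $y'$, and $\eta$ are the first terms of
arbitrary power series in $XY$ and $SX^4$~\footnote{If $SU(5)$ is not
  gauged, $y$, $y'$, and $\eta$ may differ between the components of a
  multiplet.  Nothing below depends on their being equal.}.
No renormalizable interaction among the new fields appears in it.

Our result is the following.  Let $\kappa$, $\lambda$, $y$, and $\eta$ be
nonzero.  Let the other coefficients of the superpotential, K\"ahler
potential, and gauge kinetic functions be arbitrary, with the gauge
couplings perturbative at $M_{\rm Pl}$, and let $W_0$ cancel the
cosmological constant.  Define
\begin{equation}
  \delta=|\Lambda^5/\kappa|^{1/3},
\label{eq:delta}
\end{equation}
where $\Lambda$ is the $SU(4)$ scale, normalized in Eq.~(\ref{eq:W_dyn}).
For all sufficiently small $\delta$ there is a local minimum in which the
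gauginos and SSM scalars obtain, at the messenger scale,
\begin{equation}
  M_a=\frac{\alpha_a}{4\pi}\Lambda_G,\qquad
  m^2=2\sum_a C_a\Bigl(\frac{\alpha_a}{4\pi}\Bigr)^2\Lambda_G^2,
\label{eq:soft}
\end{equation}
with $C_a$ the quadratic Casimirs, and
\begin{equation}
  \Lambda_G=16\sqrt3\,|\lambda|\,\delta^3,\qquad
  m_{3/2}=\frac{|\lambda|\,\delta^4}{\sqrt3}.
\label{eq:result}
\end{equation}
Loops of the $SU(4)\times U(1)$ gauge fields correct
Eq.~(\ref{eq:result}) at relative order $1/\ln(1/\delta)$.  The other
corrections to it are powers of $\delta$~\footnote{Fields and couplings are
  normalized at the scale $\sqrt\delta$.  Running from $M_{\rm Pl}$
  multiplies the couplings by at most powers of $\ln(1/\delta)$, which
  cannot upset a condition that holds by a power of $\delta$.}.

To derive this, we start from the $SU(4)$ $D$-flat directions,
\begin{equation}
  A_{12}=A_{34}=\sqrt X,\qquad Q_1=\bar Q^1=\sqrt Y,
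\end{equation}
with the other independent components zero.  For $X,Y\neq0$ the unbroken
group is a pure $SU(2)$.  Its gaugino condensate
generates~\cite{DNNS,PT41}
\begin{equation}
  W_{\rm dyn}=\frac{2\Lambda^5}{\sqrt{XY}}.
\label{eq:W_dyn}
\end{equation}
Evaluating the canonical kinetic terms on these directions gives
\begin{equation}
  K=2|X|e^{U}+2|Y|e^{-U}+|S|^2e^{-8U},
\label{eq:K0}
\end{equation}
where $U$ is the $U(1)$ vector superfield.  We use the complexified $U(1)$
to set $X=\delta$.  The remaining chiral fields are then $Z=XY$ and $S$,
which now stands for the invariant $SX^4/\delta^4$.

Heavy chiral multiplets may be eliminated by making $W$ stationary, and
heavy vector multiplets by making $K$ stationary.  This holds in
supergravity provided that $m_{3/2}$, the light masses, and the auxiliary
fields are small in units of the heavy masses~\cite{BGS}.  Here the heavy
masses will be at least of order $\delta$, against $m_{3/2}\sim\delta^4$,
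a scalar mass $\sim\delta^{7/2}$, and an $F$-term $\sim\delta^4$.
Stationarity of $\kappa Z+2\Lambda^5/\sqrt Z$ gives
\begin{equation}
  Z^{3/2}=\Lambda^5/\kappa,\qquad |Z|=\delta^2.
\label{eq:Z}
\end{equation}
At this point $|W_{ZZ}|=3|\kappa|/2\delta^2$.  Eliminating $U$ at $S=0$
gives $K=4|Z|^{1/2}$, so $Z$ has mass $6|\kappa|\delta$.  The elementary
fields have expectation values $\sqrt\delta$, which exceed
$\Lambda\sim\delta^{3/5}$.  Thus $SU(4)$ is broken at weak coupling.

The superpotential of the other fields becomes
\begin{equation}
  W=w+FS+\hat y\,S\bar ff+\eta\delta\,\bar TT,
\label{eq:W_eff}
\end{equation}
with $F=\lambda\delta^4$, $\hat y=y\delta$, and $w\simeq W_0+3\kappa Z$.
We choose phases so that $F$ and $w$ are positive.  The obstacle of
Ref.~\cite{MN2} is evaded because $\bar ff$ is charged.  The two couplings
of $S$ come from different operators, and their ratio is of order
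$\delta^3$.

The K\"ahler potential is now $k(U)+|S|^2e^{-8U}$ with
$k=4\delta\cosh U$.  It is stationary at $U=8|S|^2/k''+\cdots$, where
$k''=4\delta$ is evaluated at the minimum of $k$.  Dropping a constant, we
find
\begin{equation}
  K=|S|^2-\frac{32|S|^4}{k''}+\cdots
   =|S|^2-\frac{8|S|^4}{\delta}
    +O\Bigl(\frac{|S|^6}{\delta^2}\Bigr).
\label{eq:K_eff}
\end{equation}
The quartic term arises at tree level.  Its sign is fixed, since $k''$ is
the kinetic coefficient of the Nambu--Goldstone multiplet absorbed by $U$.

We insert Eqs.~(\ref{eq:W_eff},~\ref{eq:K_eff}) in
$V=e^K(|D_SW|^2/K_{SS^*}-3|W|^2)$ with the messengers at zero.  For
$S=O(\delta)$ and $w=O(F)$, we have $K_{SS^*}=1-32|S|^2/\delta+O(\delta^2)$
and $D_SW=F+wS^*+O(\delta^2F)$.  Hence
\begin{eqnarray}
  V &=& F^2-3w^2+\frac{32F^2}{\delta}|S|^2 \nonumber\\
    && {}-2wF(S+S^*)+O(\delta^2F^2).
\label{eq:V}
\end{eqnarray}
Vanishing vacuum energy requires $w=m_{3/2}=F/\sqrt3$ at leading order.
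As in Ref.~\cite{Kitano}, the linear term moves the minimum off the origin:
\begin{equation}
  \langle S\rangle=\frac{\delta}{16\sqrt3},\qquad
  m_S^2=\frac{32F^2}{\delta}=32|\lambda|^2\delta^7.
\label{eq:S}
\end{equation}
Both real components of $S$ have the mass $m_S$.

The messengers have supersymmetric masses
\begin{equation}
  M_f=\frac{|y|\,\delta^2}{16\sqrt3},\qquad M_T=|\eta|\,\delta.
\label{eq:M_mess}
\end{equation}
The squared masses of the $f,\bar f$ scalars are $M_f^2(1\pm x)$, where
\begin{equation}
  x=\frac{|\hat y|F}{M_f^2}=768\,\Bigl|\frac{\lambda}{y}\Bigr|\,\delta.
\label{eq:x}
\end{equation}
A messenger of charge $q$ also has the kinetic factor $e^{qU}$, with
$U=2|S|^2/\delta$.  This adds $-qm_S^2/16=O(\delta^7)$ to its squared mass,
far below $M_f^2$.  No messenger is tachyonic at small $\delta$.

The threshold correction to each SSM gauge coupling depends on the product
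of the messenger masses, weighted by their Dynkin indices:
\begin{equation}
  (y\,SX)(\eta X)^3=y\eta^3\,SX^4.
\end{equation}
The second line of Eq.~(\ref{eq:anomalies}) guarantees that this product is
gauge invariant, and it is the operator that breaks supersymmetry.  The
$T$ threshold is supersymmetric up to the small soft masses just found,
while $f$ and $\bar f$ form one ordinary messenger pair.  The standard
formulas~\cite{DNNS,GR} then give Eq.~(\ref{eq:soft}) with
$\Lambda_G=F/\langle S\rangle$, which is Eq.~(\ref{eq:result}).

It remains to show that the terms we dropped are harmless for any value of
their coefficients.  With $S=\delta s$, the $S$-dependent part of
Eq.~(\ref{eq:V}) is $\delta F^2$ times a fixed quadratic function of $s$
with a nondegenerate minimum.  By the implicit function theorem, a smooth
correction of order $\delta^2F^2$ preserves this minimum and moves it by a
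relative amount $O(\delta)$.  We check the sources of corrections in turn.

First, consider the higher terms in $W$, and the field dependence of the
$SU(4)$ gauge kinetic function, which multiplies $W_{\rm dyn}$ by a series
in $XY$ and $SX^4$.  They change $Z$ and the coefficients $F$, $\hat y$,
and $\eta$ by relative amounts $O(\delta^2)$.  Because $S$ enters only
through $SX^4$ when the messengers vanish, the first nonlinear term in
$W$ is $O(\delta^8S^2)$.  It contributes $O(\delta^5F^2)$ to $V$.  The
coupling $y'$ gives $f$ a bare mass $y'\delta^3$, smaller than $M_f$ by
$16\sqrt3\,|y'/y|\,\delta$.  Terms with four or more messengers do not
affect the mass matrix.

Next, consider the noncanonical terms in $K$ built from $A$, $Q$, $\bar Q$,
and $S$.  All these fields but $S$ have odd charge, and their $SU(4)$
invariant bilinears have charge $0$ or $\pm2$.  There is thus no cubic
term.  A term that is not invariant under phase rotations of $S$ must
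cancel a charge of at least $8$, using an even number of fields with
$|q|\leq3$.  It contains at least four of them besides $S$.  After the
heavy fields are eliminated, the correction therefore has the form
\begin{equation}
  \Delta K=\delta^2\,h_1\Bigl(\frac{|S|^2}{\delta}\Bigr)
   +\delta^{5/2}\,h_2\Bigl(\frac{S}{\sqrt\delta},
     \frac{S^*}{\sqrt\delta}\Bigr),
\label{eq:Delta-K}
\end{equation}
with $h_1$ and $h_2$ smooth and at most of order one.  The first term
changes the two coefficients in Eq.~(\ref{eq:K_eff}) by relative amounts
$O(\delta)$.  The second contains $\delta^2S$, $\delta^{3/2}S^2$, and
$\delta\,|S|^2S$.  These respectively shift $F$ by $O(\delta^2F)$, add
$O(\delta^{5/2}F^2)$ to $V$, and add $O(\delta^2F^2)$ to $V$.  Higher terms
are smaller.

Finally, there are loops.  Those of $T$ and $Z$, whose masses are
$O(\delta)$, have the form of Eq.~(\ref{eq:Delta-K}).  Those of $f$ and
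$\bar f$ give~\cite{Kitano}
\begin{equation}
  \Delta V=\frac{5|\hat y|^2}{16\pi^2}\,F^2\ln|S|^2,
\end{equation}
which is $O(\delta^2F^2)$ and smooth near $\langle S\rangle$.  The $SU(4)$
interactions do not involve $S$ and only modify the function $k(U)$.  Their
one-loop coefficient is $10$, so $g_4^2/8\pi^2\simeq1/\ln(1/\delta)$ at the
scale $\sqrt\delta$.  They change the value of $k''$ at this order, and
cannot change its sign.  Loops of $U$ correct the quartic term at relative
order $64g_1^2/8\pi^2$.  Since $\sum q^2=260$, the absence of a Landau pole
below $M_{\rm Pl}$ implies $8\pi^2/g_1^2\gtrsim130\ln(1/\delta)$, so this
is small as well.  This establishes the minimum.

The same counting explains the charge of $S$.  With couplings $SX^n$ and
$SX^j\bar ff$, one still has $\langle S\rangle\sim\delta$.  The messenger
loop is negligible if $\hat y^2\ll\delta$, or $j\geq1$.  The messengers are
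stable if $F\ll\hat y\langle S\rangle^2$, or $n\geq j+3$.  Our choice
$(j,n)=(1,4)$ is the smallest solution.

Generic couplings to the SSM do not spoil Eq.~(\ref{eq:soft}).  The
expectation values leave unbroken a gauged $Z_2$, the product of a $U(1)$
rotation by $\pi$ and ${\rm diag}(-1,1,1,-1)\in SU(4)$.  The messengers are
odd under it and cannot mix with SSM fields.  The only renormalizable
superpotential coupling between the sectors is $H_d\bar fT$.  This
coupling, the messenger supertrace, and kinetic mixing with hypercharge
give SSM kinetic factors that depend on $|S|^2/\delta$.  The resulting
squared masses are $O(m_S^2)=O(\delta^7)$ up to logarithms, compared with
$\Lambda_G^2=O(\delta^6)$, and they bring no new flavor violation.  That
requires a Planck-suppressed operator, whose effect is
$O(m_{3/2}^2)=O(\delta^8)$.

The Higgs bilinear is also protected from large supersymmetry breaking.
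By $\mu$ we mean its coefficient after $Z$ is eliminated.  In $W$ it reaches
$S$ only through $SX^4H_uH_d$, which gives $B\mu=O(\delta^8)$.  Including
$K$, one has $B\mu=O(m_{3/2}\mu,\,m_{3/2}^2)$ at the messenger scale, so
that $B\mu$ comes from running and $\tan\beta$ is large~\cite{RS}.  In
Ref.~\cite{MN}, by contrast, the allowed operator
$\bar QQH_uH_d/M_{\rm Pl}$ would give a $B\mu$ as large as the messenger
$F$-term, and must be suppressed separately.

The vacuum can decay to a supersymmetric one near $S=0$,
$\bar ff=-F/\hat y$.  We bound the flat-space bounce action ${\cal B}$ by a
variant of an argument of Sato and Takimoto~\cite{ST}.  Let the kinetic
term be $\frac12G_{ab}\partial\phi^a\partial\phi^b$, let $\rho$ be the
distance from our vacuum in this metric, and suppose that
$V\geq-\ell\rho^4/4$.  A bounce is stationary under dilatations, so
\begin{equation}
  {\cal B}=-\int\! V=\frac14\int\! G_{ab}\partial\phi^a\partial\phi^b
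  \geq\frac14\int(\partial\rho)^2.
\end{equation}
The Sobolev inequality in four dimensions reads
$\int\rho^4\leq(3/32\pi^2)[\int(\partial\rho)^2]^2$~\cite{Talenti}.  It gives
${\cal B}\leq(\ell/4)(3/32\pi^2)(4{\cal B})^2$, or
${\cal B}\geq8\pi^2/3\ell$.

In the theory of $S$, $f$, and $\bar f$, the messengers add to
Eq.~(\ref{eq:V}) the terms
\begin{equation}
  |F+\hat y\bar ff|^2-F^2+|\hat yS|^2(|f|^2+|\bar f|^2).
\end{equation}
For $|S-\langle S\rangle|\leq\langle S\rangle/2$ their sum is at least
$M_f^2(\frac14-x)(|f|^2+|\bar f|^2)$, which is nonnegative at small
$\delta$.  Negative $V$ thus requires $\rho>\langle S\rangle/\sqrt2$.
Moreover, up to terms suppressed by the fields over $M_{\rm Pl}$, $V$ is
the nonnegative potential of global supersymmetry minus $3w^2=F^2$.  We may
therefore take $\ell=16F^2/\langle S\rangle^4$, and at leading order
\begin{equation}
  {\cal B}\geq\frac{\pi^2}{6}\,\frac{\langle S\rangle^4}{F^2}
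  =\frac{\pi^2}{6\,(768\,|\lambda|\,\delta^2)^2}.
\label{eq:bounce}
\end{equation}

For decays that displace the heavy fields we have only a parametric
estimate.  They include decays to the other two solutions of
Eq.~(\ref{eq:Z}).  For $\rho\lesssim\sqrt\delta$ one has
$|W|\lesssim\delta^4+\delta\rho^2$, except near $XY=0$, where the $F$-terms
of $W_{\rm dyn}$ make $V$ positive.  Using $V\geq-3e^K|W|^2$, and $V\geq0$
for $\rho\ll\delta$, we obtain $\ell\lesssim\delta^2$ and
${\cal B}\gtrsim\delta^{-2}$.  This neglects gravity in the bounce, which
in the thin-wall limit only hinders the decay of flat space~\cite{CdL}.
Farther out, $W$ grows as $\rho^4$, and a bounce reaching $\rho_{\rm max}$
has ${\cal B}\gtrsim\rho_{\rm max}^{-4}$.  As in any effective theory,
nothing can be said about Planckian field values.

One number now fixes the spectrum.  In minimal gauge mediation the observed
Higgs mass points to stops near 10~TeV~\cite{Higgs}, and hence to
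$\Lambda_G\approx10^6$~GeV.  With $|\kappa|=|\lambda|=|y|=|\eta|=1$, this
gives $\delta\approx2.5\times10^{-5}$ and
\begin{equation}
\begin{array}{ll}
  \Lambda\approx4\times10^{15}~{\rm GeV},\quad &
  M_T\approx6\times10^{13}~{\rm GeV},\\
  M_f\approx5\times10^{7}~{\rm GeV}, &
  m_S\approx1~{\rm TeV}.
\end{array}
\end{equation}
This $\Lambda$ corresponds to $g_4\approx1$ at the Planck scale.  The
messenger splitting is $x\approx0.02$, and Eq.~(\ref{eq:bounce}) gives
${\cal B}\gtrsim7\times10^{12}$, where a few hundred would suffice.  The
loop parameter $1/\ln(1/\delta)$ is about $0.1$, so the masses are uncertain
by some tens of percent.  The messengers preserve unification and lower
$\alpha_{\rm GUT}^{-1}\approx25$ by about $6$.  For general couplings,
eliminating $\delta$ from Eq.~(\ref{eq:result}) gives
\begin{equation}
  m_{3/2}\approx0.5~{\rm GeV}\;|\lambda|^{-1/3}
  \Bigl(\frac{\Lambda_G}{10^6~{\rm GeV}}\Bigr)^{4/3}.
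\end{equation}
This is less than $10^{-3}$ of the superpartner masses, against the
$10^{-2}$ demanded in Ref.~\cite{MN}.

The only new states below $M_f$ are the scalar $S$ and the gravitino, which
absorbs the fermion in $S$.  The unbroken $SU(2)$ confines at a scale of
order $\delta^{2/3}$.  There is no $R$-axion, and none of the massless
fields that Ref.~\cite{MN} has to dilute or remove.  The lightest messenger
is stable because of the $Z_2$, so it must not be produced abundantly after
inflation.  The cosmology of $S$ and the gravitino has been studied in the
same low-energy theory~\cite{IK}, and we have not repeated that analysis
for our parameters.  Nor have we explained the size of $\mu$, and in that
respect Refs.~\cite{CDM,CDM2} do more.

In summary, the eight multiplets of Eq.~(\ref{eq:fields}) break
supersymmetry and mediate the breaking with no symmetry beyond their gauge
group and no small coupling.  The two small masses and five inequalities of
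Ref.~\cite{MN} are replaced by the single requirement that an
asymptotically free gauge interaction become strong well below the Planck
scale.

\end{document}
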